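# No sparse reconstruction, by one application of Cauchy–Schwarz

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galicza and Pete proved that if a function of i.i.d. variables has a transitive symmetry group, then any fraction $p$ of the variables explains at most a fraction $p$ of its variance. We prove this sharp bound, in full generality, by applying the Cauchy–Schwarz inequality once to an extremal set. The proof uses no orthogonal decomposition, chain rule, induction or limit. The same argument gives their theorem on random sets. We also give a short proof of their theorem on planar percolation, with an explicit rate and without arm exponents.

## 1. The theorem and its known proofs

Let $V$ be a finite nonempty set and let $X=(X_i)_{i\in V}$ be independent random variables with values in an arbitrary measurable space. Let $f=f(X)$ be real-valued, with $0<\operatorname{Var}f<\infty$. For $U\subseteq V$, write $X_U=(X_i)_{i\in U}$ and

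$$
\operatorname{clue}(f\mid U)=\frac{\operatorname{Var}\mathbb E[f\mid X_U]}{\operatorname{Var}f}.
$$

The main theorem of Galicza and Pete is the following.

**Theorem 1** ([1, Theorem 1.1]). *Suppose that the $X_i$ are identically distributed and that $f$ is invariant under a transitive group $\Gamma$ of permutations of $V$. Then, for every $U\subseteq V$,*

$$
\operatorname{clue}(f\mid U)\le \frac{|U|}{|V|}.
$$

The sum of i.i.d. signs attains equality. There is also a version without symmetry. The *revealment* of a random set $\mathcal U\subseteq V$ is $\delta(\mathcal U)=\max_i\mathbb P(i\in\mathcal U)$.

**Theorem 2** ([1, Theorem 1.2]). *For every $f$ and every random set $\mathcal U$ independent of $X$,*

$$
\mathbb E\operatorname{clue}(f\mid\mathcal U)\le\delta(\mathcal U).
$$

### Previous proofs

These inequalities have an earlier history under other names. The case of Theorem 1 in which $f$ is a function of $\sum_i X_i$ is the Dembo–Kagan–Shepp inequality [3]. Theorem 2 is a dual form of the variance drop lemma of Madiman and Barron [4], whose idea goes back to Hoeffding [5]. See [6, §3.1] and [7] for this connection. I know of three methods of proof.

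1. **Orthogonal decomposition** ([4], [1, §2]). One constructs the Hoeffding–Efron–Stein decomposition $f=\sum_{S\subseteq V}f^S$ by Möbius inversion and proves that its terms are orthogonal. Galicza and Pete then interpret the squared norms as the law of a random set and study a uniformly chosen element of that set.

2. **Chain rule or supermodularity** ([6, §3.1], [1, §5]). Courtade proves Shearer's inequality for relative entropy by the chain rule and then linearizes it. Galicza and Pete prove that the clue is supermodular and that its Shapley value lies in the core. The shortest version I know uses Shapley's marginal vectors [8]. One proves supermodularity, orders $V$, and telescopes the clues of $U$ and of $V$. One then compares the two sums term by term and averages over $U$.

3. **Markov chains.** Theorem 2 is a spectral gap bound for the chain that resamples the complement of $\mathcal U$ (see [2]). It follows by constructing a contractive coupling and applying the theorem that contraction implies a spectral gap. See [9] for this approach to Shearer-type inequalities.

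### What is new

The contribution is the proof in Section 2, which I have not found in the literature. It starts from the elementary product-measure identity (1) below, which also underlies both proofs in [1]. Those proofs use the identity to establish a structural theorem, either the decomposition or supermodularity, and then distribute the variance among the coordinates. Here both steps disappear. The identity and Cauchy–Schwarz show directly that the best constant $K$ in the theorem satisfies $K^2\le K$.

Bounding a best constant in terms of itself is a familiar device, related to the tensor power trick. Averaging the translates of a predictor is used for a different purpose in [2], namely to boost partial reconstruction to full reconstruction.

Sections 3–5 prove the other four theorems in the introduction of [1]. They are not needed for Theorem 1.

## 2. Proof of Theorem 1

Normalize so that $\mathbb Ef=0$ and $\mathbb Ef^2=1$. Put $f_A=\mathbb E[f\mid X_A]$ and $c(A)=\mathbb Ef_A^2=\operatorname{clue}(f\mid A)$. Thus $f_V=f$ and $c(\emptyset)=0$.

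Given $X_{A\cap B}$, the variables $f_A$ and $f_B$ depend on disjoint sets of coordinates. They are therefore conditionally independent, and each has conditional mean $f_{A\cap B}$. Hence

$$
\mathbb E[f_Af_B]=c(A\cap B). \tag{1}
$$

Let $K$ be the least constant such that $c(A)\le K|A|/|V|$ for all $A\subseteq V$. Choose a nonempty set $U$ attaining equality, and put $p=|U|/|V|$. Writing $\operatorname{avg}$ for the uniform average over $\Gamma$, let

$$
g=\operatorname*{avg}_{\gamma}f_{\gamma U}.
$$

By (1) and invariance, $\mathbb E[fg]=\operatorname*{avg}_\gamma c(\gamma U)=Kp$. By transitivity, a uniformly random translate of $U$ contains each point with probability $p$. So the intersection of two independent translates has mean size $p^2|V|$. Cauchy–Schwarz and (1) now give

$$
K^2p^2=(\mathbb E[fg])^2\;\le\;\mathbb Eg^2=\operatorname*{avg}_{\gamma,\gamma'}\,c(\gamma U\cap\gamma'U)\;\le\;Kp^2 .
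$$

Thus $K\le1$. ∎

## 3. Proof of Theorem 2

Keep the normalization and the notation $f_A$, $c(A)$. Identity (1) used only independence.

Let $K$ now be the least constant such that $\mathbb Ec(\mathcal U)\le K\delta(\mathcal U)$ for every random set $\mathcal U$. It is finite, because

$$
\mathbb Ec(\mathcal U)\le\mathbb P(\mathcal U\ne\emptyset)\le|V|\,\delta(\mathcal U).
$$

Given any $\mathcal U$, let $\mathcal U'$ be an independent copy and put $g=\sum_A\mathbb P(\mathcal U=A)f_A$. Since $\delta(\mathcal U\cap\mathcal U')=\delta(\mathcal U)^2$, we have

$$
(\mathbb Ec(\mathcal U))^2=(\mathbb E[fg])^2\le\mathbb Eg^2=\mathbb Ec(\mathcal U\cap\mathcal U')\le K\delta(\mathcal U)^2 .
$$

By minimality, $K\le\sqrt K$, so $K\le1$. ∎

This also gives the quasi-transitive bound [1, Theorem 2.7]. Suppose that $f$ and the law of $X$ are invariant under a group with orbits $O_1,\dots,O_r$. A uniformly random translate of $U$ has the same clue as $U$, and its revealment is $\max_j|U\cap O_j|/|O_j|$. Hence $\operatorname{clue}(f\mid U)\le|U|/\min_j|O_j|$.

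## 4. Planar percolation

Consider bond percolation on $\mathbb Z^2$, with each edge open independently with probability $1/2$. Galicza and Pete show that any $o(n^2)$ edges have vanishing clue about the left–right crossing of a box of side $n$ [1, Theorems 1.3 and 6.2]. Their proof uses the half-plane two-arm and three-arm exponents, an exploration interface, a sum over dyadic scales, and a covering argument on a torus. We prove the following quantitative form without these tools.

**Theorem 3.** *For each $L\ge1$ there is a constant $C$ with the following property. Let $n,a,b$ be positive integers with $a,b\in[n,Ln]$. Let $f$ be the indicator of an open left–right crossing of $R=[0,a]\times[0,b]$. Then every set $U$ of edges of $R$ satisfies*

$$
\operatorname{clue}(f\mid U)\le C\left(\frac{|U|}{n^2}\right)^{1/3}.
$$

We use three textbook facts [10, Chapters 2 and 11].

- **Duality.** The dual edges that cross closed edges form a copy of the same percolation model on $\mathbb Z^2+(\frac12,\frac12)$. They contain a top–bottom crossing of $R^*=[\frac12,a-\frac12]\times[-\frac12,b+\frac12]$ if and only if $f=0$.
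- **Russo–Seymour–Welsh (RSW).** There is $\theta=\theta(L)<1$ such that every lattice rectangle of width $w\ge1$ and height at most $2Lw$ has an open left–right crossing with probability at most $\theta$.
- **van den Berg–Kesten (BK).** If a rectangle has an open left–right crossing with probability $q$, then it has $j$ edge-disjoint such crossings with probability at most $q^j$.

The next lemma replaces [1, Lemma 6.3]. Its proof counts clusters using translation invariance. That idea also underlies the computation of the half-plane exponents [11, Appendix A], but here we apply it directly to the crossing event.

**Lemma 4.** *Let $w\ge1$ and $0\le h\le Lw$ be integers. Let $H_x$ be the event that $[x,x+w]\times[0,h]$ has an open left–right crossing. Then*

$$
\mathbb P(H_0\triangle H_1)\le \frac Mw,\qquad\text{where } M=\frac{4\theta}{1-\theta}.
$$

*Proof.* Consider the open clusters of the configuration restricted to the strip $\mathbb Z\times[0,h]$. The event $H_x$ occurs exactly when some cluster meets both column $x$ and column $x+w$. On $H_x\setminus H_{x+1}$, the rightmost column of such a cluster is exactly $x+w$.

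Put $m=\lfloor w/2\rfloor$. Let $N$ count the $x\in\{0,\dots,m\}$ for which $H_x\setminus H_{x+1}$ occurs. The corresponding $N$ clusters are distinct, since their rightmost columns differ. Each contains a crossing of $[m,w]\times[0,h]$, since $x\le m<w\le x+w$.

This rectangle has width at least $w/2$, so RSW and BK give $\mathbb P(N\ge j)\le\theta^j$. By translation invariance,

$$
(m+1)\,\mathbb P(H_0\setminus H_1)=\mathbb EN\le\frac{\theta}{1-\theta}.
$$

Finally, $m+1\ge w/2$, and $\mathbb P(H_0\triangle H_1)=2\,\mathbb P(H_0\setminus H_1)$ because $\mathbb P(H_0)=\mathbb P(H_1)$. ∎

*Proof of Theorem 3.* We may assume that $U\ne\emptyset$. After exchanging the coordinate axes, $R^*$ has width $b+1$ and height $a-1$. Thus RSW and Lemma 4 apply both to $R$ and to $R^*$. In particular, $\mathbb P(f=1)$ and $\mathbb P(f=0)$ are at most $\theta$, so $\operatorname{Var}f\ge(1-\theta)^2$.

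Let $f^t$ be the crossing indicator of $R+t$. A horizontal unit shift changes this indicator with probability at most $M/n$, by Lemma 4 for $R$. The same holds for a vertical unit shift, by Lemma 4 for $R^*$. Hence, for any integer $k\ge1$,

$$
\mathbb P(f^t\ne f)\le \frac{2M(k-1)}{n}\qquad\text{for all }t\in T:=\{0,\dots,k-1\}^2 .
$$

The functions $f$ and $f^t$ take values in $[0,1]$ and have the same mean. Since $|y^2-z^2|\le2|y-z|$ on $[0,1]$, every finite edge set $A$ satisfies

$$
\bigl|\operatorname{Var}\mathbb E[f^t\mid X_A]-\operatorname{Var}\mathbb E[f\mid X_A]\bigr|
\le2\,\mathbb E\bigl|\mathbb E[f^t-f\mid X_A]\bigr|
\le 2\,\mathbb P(f^t\ne f).
$$

Put $C'=4M/(1-\theta)^2$. For $t\in T$ we obtain

$$
\operatorname{clue}(f\mid U)=\operatorname{clue}(f^t\mid U+t)\le\operatorname{clue}(f\mid U+t)+C'\,\frac{k-1}{n}.
$$

Now choose $t$ uniformly from $T$. Any given edge lies in $U+t$ with probability at most $|U|/k^2$. Apply Theorem 2, with $V$ the set of all edges of the rectangles $R+t$, $t\in T$. It gives

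$$
\operatorname{clue}(f\mid U)\le\frac{|U|}{k^2}+C'\,\frac{k-1}{n}.
$$

Taking $k=\lceil(n|U|)^{1/3}\rceil$ proves the theorem with $C=1+C'$. ∎

## 5. Games and entropy

For completeness, we note that the two remaining theorems in the introduction of [1] also follow by intersecting an extremal set with its translates. This is the classical uncrossing argument for supermodular functions, and I claim no novelty for it.

**Theorem 5** ([1, Theorem 1.5]). *Let $v:2^V\to\mathbb R$ be invariant under a transitive group $\Gamma$. Suppose that $v(\emptyset)=0$ and that $v$ is supermodular, that is, $v(A)+v(B)\le v(A\cap B)+v(A\cup B)$ for all $A,B$. Then $v(A)\le v(V)\,|A|/|V|$ for all $A$.*

*Proof.* The function $d(A)=v(A)-v(V)|A|/|V|$ is invariant and supermodular. Let $U$ be a maximizer of $d$ with the fewest elements. For every $\gamma\in\Gamma$,

$$
d(U\cap\gamma U)\ge 2d(U)-d(U\cup\gamma U)\ge d(U),
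$$

so $\gamma U=U$ by minimality. By transitivity, $U$ is $\emptyset$ or $V$. In either case $\max d=d(U)=0$. ∎

In the setting of Theorem 1, suppose that the $X_i$ are discrete with finite entropy, and put $Z=f(X)$. The mutual information

$$
v(A)=I(Z:X_A)=H(Z)+\sum_{i\in A}H(X_i)-H(Z,X_A)
$$

is invariant and vanishes at $\emptyset$. It is supermodular because joint entropy is submodular. Theorem 5 therefore gives $I(Z:X_U)\le H(Z)\,|U|/|V|$, which is [1, Theorem 1.4].
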